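\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Al}{\mathbb{A}^{\mathrm{left}}}
\newcommand{\Ar}{\mathbb{A}^{\mathrm{right}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sL}{\hbox{\raisebox{0.06em}-}\kern-0.45emL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Variational Carleson embeddings via summation by parts}
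\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Uraltsev's bounds for the variational mass embedding
into iterated outer $L^{p}$ spaces, for all exponents and all endpoints. A
summation by parts replaces the variational inequalities and the stopping time
of earlier proofs. The only quoted estimate is the Hardy--Littlewood maximal
theorem.
\end{abstract}

\maketitle

\section{Introduction}

The linearized variational Carleson operator is
\begin{equation}\label{eq:op}
  \mathcal V^{r}\mathcal C_{\fc}f(z)=\Big(\sum_{k\in\Z}\Big|
  \int_{\fc_{k}(z)}^{\fc_{k+1}(z)}\widehat f(\xi)e^{i\xi z}\dd\xi\Big|^{r}\Big)^{1/r}.
\end{equation}
Here $\fc$ is a \emph{stopping sequence}, that is, a sequence of Borel functions
$\fc_{k}:\R\to[-\infty,+\infty]$ with $\fc_{k}\le\fc_{k+1}$. Oberlin, Seeger,
Tao, Thiele, and Wright \cite{OSTTW} strengthened Carleson's theorem \cite{Car}
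by bounding \eqref{eq:op} on $L^{p}(\R)$, uniformly in $\fc$, for $r>2$ and
$r'<p<\infty$. Uraltsev \cite{Ura} iterated the outer measure theory of Do and
Thiele \cite{DT} and derived this result from bounds for two embeddings into
$\X=\R\times\R\times\R^{+}$. The bounds for the energy embedding are adapted
there from Di Plinio and Ou \cite{DO}, and we do not revisit them. The bounds for
the variational mass embedding are the main theorem of \cite{Ura}. Our aim is a
simpler proof of that theorem, which is Theorem \ref{thm:main} below.

We know of two treatments of this embedding. The one in
\cite[Sections 4 and 5]{Ura} first bounds an auxiliary embedding, by means of a
covering lemma, a projection lemma that builds a new function and a new stopping
sequence, and interpolation between four endpoints. It then estimates a single
tent by duality, using Lipschitz enlargements of convex regions, a continuous
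stopping time, and L\'epingle's inequality \cite{Lep} in the convolution form of
\cite{JSW}. The Banach-valued extension by Amenta and Uraltsev \cite{AU} imports
the first half of this argument and again uses variational estimates for
convolutions in the second. Discrete counterparts appear in \cite{OSTTW,DMT}, and
an application to sparse domination in \cite{DDU}. The recent real-variable
approach of Fragkos and Krause \cite{FK1,FK2} treats the Carleson operator and
variation in the truncation radius. It does not involve this embedding.

Our proof rests on two observations. The first is that the size of the embedded
function on a tent is at most the geometric mean of an $l^{1}$ density and an
$l^{\infty}$ density of the data. This follows by telescoping the squares of
averages over intervals. The second is that one covering argument, applied to the
weights $|\fa_{k}|^{r'}\|\fa\|_{l^{r'}}^{1-r'}$, controls the $l^{1}$ densities of
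all dyadic layers of the data $\fa=(\fa_k)$ at once. On the $j$-th layer the two
densities behave like $2^{j(r'-1)}$ and $2^{-j}$, so the geometric means are
summable when $r'<2$. The outcome is one distributional inequality that contains
every case of the theorem. No projection lemma, Lipschitz region, stopping time,
duality argument, variational inequality, or interpolation of outer spaces is
needed.

Several ingredients have a history. From \cite{Ura} we keep the use of an
auxiliary embedding, the slicing of tents, the comparison with the wave packet
$\Psi^{0,+\infty}$, and the remark that the interior of a tent sees only one index
$k$ at each point. Our covering argument is a form of the mass lemma of Fefferman
\cite{Fef} and of Lacey and Thiele \cite{LT}; a version localized by $L^{1}$
averages is in \cite[Section 4]{DF}. The telescoping is modeled on the classical
energy identity for martingales. It may be viewed as a localized dual form of the
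endpoint L\'epingle inequality of Pisier and Xu \cite{PX}, see also \cite{MSZ}.
The splitting into layers corresponds to Bourgain's passage from jumps to
variation \cite{Bou}. Dual formulations of variational and jump inequalities are
studied in \cite{LMWW}. None of these results is assumed below.

\subsection{The variational mass embedding}

Fix $b,d,d',d'',\eps>0$ with $d'<d''$, and a bounded subset $\mathcal B$ of the
Schwartz space $S(\R)$. A \emph{left truncated wave packet} at
$(y,\eta,t)\in\X$ is a family $\Psi^{c_{-},c_{+}}_{y,\eta,t}\in S(\R)$, indexed by
$-\infty<c_{-}<c_{+}\le+\infty$, with the following properties. For finite
$c_{\pm}$ the profile
$\Phi(z)=t\,e^{-i\eta(y+tz)}\Psi^{c_{-},c_{+}}_{y,\eta,t}(y+tz)$
satisfies\footnote{The factor $t$ in the profile is missing from the
$\partial_{c_-}$ condition as printed in \cite{Ura}. We use the intended, dilation
invariant normalization, as in \cite[Section 2]{DDU}.}
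\begin{equation}\label{eq:smooth}
  \Phi,\quad t^{-1}\partial_{c_{-}}\Phi,\quad t^{-1}\partial_{c_{+}}\Phi\ \in\ \mathcal B,
\end{equation}
and
\begin{align}
  &\spt\widehat\Psi^{c_{-},c_{+}}_{y,\eta,t}\subset B_{b/t}(\eta),\label{eq:spec}\\
  &\Psi^{c_{-},c_{+}}_{y,\eta,t}=0\quad\text{unless}\quad
    t(\eta-c_{-})\in B_{\eps}(d)\ \text{ and }\ t(c_{+}-\eta)>d',\label{eq:vanish}\\
  &\Psi^{c_{-},c_{+}}_{y,\eta,t}=\Psi^{c_{-},+\infty}_{y,\eta,t}\quad\text{if}\quad
    t(c_{+}-\eta)>d''.\label{eq:const}
\end{align}
In line with \eqref{eq:vanish}, the packet is taken to be $0$ if $c_{-}=c_{+}$ or
$c_{-}=-\infty$. A family $\Psi$ is \emph{right truncated} at $(y,\eta,t)$ if
$(c_{-},c_{+})\mapsto\overline{\Psi^{-c_{+},-c_{-}}}$ is left truncated at
$(y,-\eta,t)$. For $\fa=(\fa_{k})_{k\in\Z}\in L^{p'}(l^{r'})$ put
\begin{equation}\label{eq:A}
  \bA(y,\eta,t)=\bA[\fa](y,\eta,t):=\sup_{\Psi}\Big|\int_{\R}\sum_{k\in\Z}\fa_{k}(z)
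  \Psi^{\fc_{k}(z),\fc_{k+1}(z)}_{y,\eta,t}(z)\dd z\Big|,
\end{equation}
where $\Psi$ runs through the wave packets of both kinds. Allowing only one kind
defines $\Al$ and $\Ar$, so that $\bA=\max(\Al,\Ar)$.

\begin{thm}[Variational mass embedding bounds, {\cite[Theorem 1.3]{Ura}}]\label{thm:main}
Let $r'\in[1,2)$, $p'\in(1,\infty]$, and $q'\in(r',\infty]$. Then
\begin{align}
  \|\bA\|_{L^{p'}\sL^{q'}(S_{m})}+\|\bA\|_{L^{p'}\sL^{r',\infty}(S_{m})}
  &\lesssim\|\fa\|_{L^{p'}(l^{r'})},\label{eq:strong}\\
  \|\bA\|_{L^{1,\infty}\sL^{q'}(S_{m})}+\|\bA\|_{L^{1,\infty}\sL^{r',\infty}(S_{m})}
  &\lesssim\|\fa\|_{L^{1}(l^{r'})},\label{eq:weak}
\end{align}
uniformly in $\fa$ and in the stopping sequence $\fc$.
\end{thm}

The quasi-norms, and the standing condition of \cite{Ura} on the geometric
parameters, are recalled in Section \ref{sec:outer}. The second term of
\eqref{eq:strong} is not listed in \cite[Theorem 1.3]{Ura}, but it costs nothing
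extra. The mass embedding for the Carleson operator, \cite[Theorem 1.1]{Ura}, is
contained in the case $r'=1$.

\subsection{Structure of the paper}

Section \ref{sec:outer} contains the definitions. In Section \ref{sec:aux} we
construct the exceptional strips and tents. In Section \ref{sec:proof} we state
the size estimate, deduce Theorem \ref{thm:main} from it, and then prove it.

\subsection{Notation}

We write $B_{s}(x)=(x-s,x+s)$ and $B_{s}=B_{s}(0)$, and $\fint$ denotes an average.
The maximal function $Mg(z)$ is the supremum of $\fint_{I}|g|$ over compact
intervals $I\ni z$ of positive length. Implicit constants may depend on the
exponents, on $\mathcal B$, and on the geometric parameters. The letter $R$ always
ranges over $\{1,2,4,\dots\}$. We set $W_{t}(z)=t^{-1}(1+|z|/t)^{-10}$, so that
\begin{equation}\label{eq:W}
  W_{t}\lesssim\sum_{R}R^{-10}\,t^{-1}\one_{B_{Rt}}.
\end{equation}

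\section{Outer measures on the upper 3-space}\label{sec:outer}

Let $\Theta^{(i)}\subset\Theta$ be bounded open intervals. As in
\cite[(2.4)]{Ura} we assume
\begin{equation}\label{eq:geom}
  \overline{B_{b}}\subset\Theta^{(i)}\subset\overline{B_{d'}},\qquad
  \overline{B_{\eps}(d)}\cup\overline{B_{\eps}(-d)}\subset\Theta\setminus\Theta^{(i)}.
\end{equation}
For left truncated wave packets we use only the consequences
\begin{equation}\label{eq:geom-left}
  B_{\eps}(d)\subset\Theta,\qquad b\le d-\eps,\qquad\Theta^{(i)}\subset[-d',d-\eps].
\end{equation}
\emph{Strips} and \emph{tents} are the open sets
\begin{align*}
  D(x,s)&:=\{(y,\eta,t)\in\X:|y-x|<s,\ t<s\},\\
  T(x,\xi,s)&:=\{(y,\eta,t)\in D(x,s):t(\eta-\xi)\in\Theta\}.
\end{align*}
Replacing $\Theta$ by $\Theta^{(i)}$ gives the interior part $T^{(i)}$ of a tent
$T$. For $E\subset\X$, let $\nu(E)$ be the infimum of $\sum_{l}s_{l}$ over countable
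covers of $E$ by strips $D(x_{l},s_{l})$. Define $\mu(E)$ in the same way with
tents $T(x_{l},\xi_{l},s_{l})$. Projecting covers to the $y$-axis shows that
$\nu(D(x,s))=\mu(T(x,\xi,s))=s$.

The mass size of a Borel function $G$ on $\X$ is
\[
  \|G\|_{S_{m}}:=\sup_{T}\Big(\frac{\|G\one_{T}\|_{L^{2}}}{\mu(T)^{1/2}}
  +\frac{\|G\one_{T^{(i)}}\|_{L^{1}}}{\mu(T)}\Big),
\]
where $T$ runs through all tents and the norms refer to $\dd y\dd\eta\dd t$. It is
monotone and countably subadditive. For a size $S$ and $q<\infty$ put
\begin{gather*}
  \mu(\|G\|_{S}>\lambda):=\inf\{\mu(E):E\text{ Borel},\
    \|G\one_{\X\setminus E}\|_{S}\le\lambda\},\\
  \|G\|_{L^{q}(S)}^{q}:=\int_{0}^{\infty}q\lambda^{q-1}\mu(\|G\|_{S}>\lambda)\dd\lambda,
  \qquad
  \|G\|_{L^{q,\infty}(S)}^{q}:=\sup_{\lambda>0}\lambda^{q}\mu(\|G\|_{S}>\lambda),
\end{gather*}
and let $\|G\|_{L^{\infty}(S)}:=\|G\|_{S}$. Localization to strips gives new sizes
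\[
  \|G\|_{\sL^{q}(S_{m})}:=\sup_{D}\frac{\|G\one_{D}\|_{L^{q}(S_{m})}}{\nu(D)^{1/q}},
  \qquad
  \|G\|_{\sL^{q,\infty}(S_{m})}:=\sup_{D}\frac{\|G\one_{D}\|_{L^{q,\infty}(S_{m})}}{\nu(D)^{1/q}}.
\]
The iterated quasi-norms of Theorem \ref{thm:main} are those of $L^{p'}(S)$ and
$L^{1,\infty}(S)$, with $S$ one of these two sizes and $\nu$ in place of $\mu$.

The functions $\Al$, $\Ar$, and $\bA$ are lower semicontinuous, hence Borel. Indeed,
the wave packets at $(y,\eta,t)$ are exactly the families
\begin{equation}\label{eq:sym}
  \Psi^{c_{-},c_{+}}_{y,\eta,t}(z)=t^{-1}e^{i\eta z}\,
  \Psi^{t(c_{-}-\eta),\,t(c_{+}-\eta)}_{0,0,1}\Big(\frac{z-y}{t}\Big),
\end{equation}
and for fixed $\Psi_{0,0,1}$ the integral in \eqref{eq:A} is continuous on $\X$ by
dominated convergence.

\section{The auxiliary embedding maps}\label{sec:aux}

For a sequence-valued function $\fm$ and a scalar function $g$ on $\R$ define
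\begin{align*}
  \bM[\fm](y,\eta,t)&:=\sup_{R}R^{-2}\fint_{B_{Rt}(y)}\sum_{k\in\Z}|\fm_{k}(z)|\,
    \one_{\Theta}\big(t(\eta-\fc_{k}(z))\big)\dd z,\\
  \bH[g](y,\eta,t)&:=\sup_{\tau\ge t}\fint_{B_{\tau}(y)}|g(z)|\dd z.
\end{align*}
Unlike the auxiliary map of \cite{Ura}, these do not involve the exponent $r'$.

\begin{prop}[Exceptional sets]\label{prop:cover}
Let $\fm\in L^{1}_{\mathrm{loc}}(l^{1})$ and $g=\|\fm\|_{l^{1}}$. Let $\omega>0$ be
such that $|\{Mg>\omega\}|<\infty$. There is a union of strips $K$, determined by $g$
and $\omega$, with
\begin{equation}\label{eq:K}
  \nu(K)\le|\{Mg>\omega\}|,\qquad\bH[g]\le\omega\ \text{ on }\X\setminus K.
\end{equation}
For each strip $D$ and each $\delta>0$ there is a union of tents $E$, empty if
$\delta\ge\omega$, with
\begin{equation}\label{eq:E}
  \mu(E)\le54\,\frac{\omega}{\delta}\,\nu(D),\qquad
  \bM[\fm]\le\delta\ \text{ on }D\setminus(K\cup E).
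\end{equation}
\end{prop}

\begin{proof}
Let $B_{s_{i}}(x_{i})$ be the components of the open set $\{Mg>\omega\}$ and put
$K=\bigcup_{i}D(x_{i},s_{i})$. If $(y,\eta,t)\notin K$, then $[y-t,y+t]$ lies in no
component, so it contains a point where $Mg\le\omega$. This gives \eqref{eq:K}.

Since $\bM[\fm]\le\bH[g]$, we can take $E=\emptyset$ if $\delta\ge\omega$ or
$D\subset K$. Otherwise let $s=\nu(D)$ and fix
$(y_{*},\eta_{*},t_{*})\in D\setminus K$. Consider the measure on $\R^{2}$ given by
\[
  m(Q):=\int_{\R}\sum_{k}|\fm_{k}(z)|\,\one_{Q}(z,\fc_{k}(z))\dd z.
\]
Fix $R$. To a point $(y,\eta,t)\in D$ attach the open rectangle
\[
  Q=B_{Rt}(y)\times J,\qquad J=\{\xi:t(\eta-\xi)\in\Theta\},
\]
and call the point \emph{$R$-heavy} if $m(Q)>2R^{3}t\delta$. Every point of $D$ at
which $\bM[\fm]>\delta$ is $R$-heavy for some $R$.

We select $R$-heavy points as in Vitali's lemma. For $i=0,1,\dots$ in turn, add a
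maximal set of such points with $2^{-i-1}s\le t<2^{-i}s$, subject to all selected
rectangles being disjoint. This yields countably many points $(y_{l},\eta_{l},t_{l})$.
Their rectangles $Q_{l}=B_{Rt_{l}}(y_{l})\times J_{l}$ lie in
$B_{3Rs}(y_{*})\times\R$, so
\begin{equation}\label{eq:pack}
  2R^{3}\delta\sum_{l}t_{l}\le\sum_{l}m(Q_{l})\le\int_{B_{3Rs}(y_{*})}g\le6Rs\omega.
\end{equation}

By maximality, the rectangle of any $R$-heavy point $(y,\eta,t)$ meets some $Q_{l}$
with $t<2t_{l}$. Then $|y-y_{l}|<3Rt_{l}$. Moreover $J$ meets $J_{l}$ and
$|J|>|J_{l}|/2$, so $J$ contains a point $\xi$ that is an endpoint or the midpoint
of $J_{l}$. It follows that $(y,\eta,t)\in T(y_{l},\xi,3Rt_{l})$. Thus three tents
for each $l$ cover all $R$-heavy points. By \eqref{eq:pack} their heights add up to
$9R\sum_{l}t_{l}\le27R^{-1}s\omega/\delta$. Let $E$ be the union of these tents over
all $R$.
\end{proof}

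\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The two auxiliary maps control the size $S_{m}$ in the following way.

\begin{prop}[Size estimate]\label{prop:size}
Let $\fa\in L^{p'}(l^{\infty})$ for some $p'\in[1,\infty]$. Let $D$ be a strip, $Z$ a
union of strips and tents, $\delta\in(0,\infty)$, and $\kappa\in(0,\infty]$. If
\[
  \bM[\fa]\le\delta\quad\text{and}\quad\bH\big[\|\fa\|_{l^{\infty}}\big]\le\kappa
  \qquad\text{on }D\setminus Z,
\]
then $\|\Al[\fa]\,\one_{D\setminus Z}\|_{S_{m}}\lesssim\min(\delta,\sqrt{\kappa\delta})$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition \ref{prop:size}]
Let $\fa\in L^{p'}(l^{r'})$ be nonzero, with $p'\in[1,\infty]$. Put
\[
  g:=\|\fa\|_{l^{r'}},\qquad\fm_{k}:=|\fa_{k}|^{r'}g^{1-r'},
\]
with $\fm_{k}=0$ where $g=0$. Then $\|\fm\|_{l^{1}}=g$. Let $\omega$ and $K$ be as in
Proposition \ref{prop:cover}. We claim that for each strip $D$ and each $\lambda>0$
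there is a union of tents $E$, empty if $\lambda\ge\omega$, with
\begin{equation}\label{eq:claim}
  \mu(E)\lesssim(\omega/\lambda)^{r'}\nu(D),\qquad
  \|\bA\one_{D\setminus(K\cup E)}\|_{S_{m}}\lesssim\lambda.
\end{equation}

It is enough to prove this for $\Al$. Indeed, $\Ar(y,\eta,t)$ is the left embedding
of $(\overline{\fa_{-k-1}})_{k}$, with stopping sequence $(-\fc_{-k})_{k}$, evaluated
at $(y,-\eta,t)$. This reflection changes neither $g$ nor $K$, and the reflected
intervals $-\Theta$, $-\Theta^{(i)}$ again satisfy \eqref{eq:geom}. One then takes
the union of the two sets $E$.

Take $E$ from Proposition \ref{prop:cover} with $\delta=\omega(\lambda/\omega)^{r'}$.
The first bound in \eqref{eq:claim} is then immediate. For the second, let
$u_{j}=2^{-j}\lambda/\omega$ for $j\ge0$, and split $\fa=\sum_{j\ge0}\fa^{j}$ into the
layers
\[
  \fa^{0}_{k}:=\fa_{k}\one_{\{|\fa_{k}|>u_{0}g\}},\qquad
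  \fa^{j}_{k}:=\fa_{k}\one_{\{u_{j}g<|\fa_{k}|\le2u_{j}g\}}\quad(j\ge1).
\]
Then $|\fa^{j}_{k}|\le u_{j}^{1-r'}\fm_{k}$ for all $j\ge0$. By \eqref{eq:E} and
\eqref{eq:K}, on $D\setminus(K\cup E)$ we have
\begin{align*}
  \bM[\fa^{j}]&\le u_{j}^{1-r'}\delta=2^{j(r'-1)}\lambda&&(j\ge0),\\
  \bH\big[\|\fa^{j}\|_{l^{\infty}}\big]&\le2u_{j}\omega=2^{1-j}\lambda&&(j\ge1).
\end{align*}
Dominated convergence gives $\Al[\fa]\le\sum_{j}\Al[\fa^{j}]$. Applying Proposition
\ref{prop:size} to each layer, with $\kappa=\infty$ for $j=0$, we get
\[
  \|\Al\one_{D\setminus(K\cup E)}\|_{S_{m}}
  \lesssim\lambda\sum_{j\ge0}2^{-j(2-r')/2}\lesssim\lambda.
\]
This proves the claim. It is the only place where $r'<2$ is used.

For $r'<q'<\infty$ the claim yields
\[
  \|\bA\one_{D\setminus K}\|_{L^{q'}(S_{m})}^{q'}
  \lesssim\nu(D)\int_{0}^{\omega}\lambda^{q'-1}(\omega/\lambda)^{r'}\dd\lambda
  \lesssim\omega^{q'}\nu(D).
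\]
It also gives
$\|\bA\one_{D\setminus K}\|_{L^{r',\infty}(S_{m})}^{r'}\lesssim\omega^{r'}\nu(D)$ and,
with $\lambda=\omega$, the bound $\|\bA\one_{D\setminus K}\|_{S_{m}}\lesssim\omega$.
Let $S$ be $\sL^{r',\infty}(S_{m})$, or $\sL^{q'}(S_{m})$ with $q'\in(r',\infty]$. We
have shown that $\|\bA\one_{\X\setminus K}\|_{S}\le C\omega$, and hence
\begin{equation}\label{eq:dist}
  \nu\big(\|\bA\|_{S}>C\omega\big)\le|\{Mg>\omega\}|\qquad\text{for all }\omega>0.
\end{equation}
The strong $(p',p')$ and weak $(1,1)$ bounds for $M$ turn \eqref{eq:dist} into
\eqref{eq:strong} for $p'<\infty$ and into \eqref{eq:weak}. For $p'=\infty$ choose
$\omega=\|g\|_{L^{\infty}}$, so that $K=\emptyset$.
\end{proof}

\subsection{Technical preliminaries}

Let $\gamma:=(1+b+d+\eps)^{-1}$ and define the Haar difference
\[
  \Delta_{t}f(z):=\fint_{B_{\gamma t}}\sgn(v)\,f(z+v)\dd v.
\]
Our first lemma reduces wave packets to these differences.

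\begin{lem}[Comparison with Haar differences]\label{lem:packet}
Let $\Psi$ be left truncated at $(y,\eta,t)$. If $c_{-},c_{+}$ satisfy the two
conditions in \eqref{eq:vanish}, then
\begin{equation}\label{eq:freeze}
  \big|\Psi^{c_{-},c_{+}}(z)-\Psi^{0,+\infty}(z)\big|
  \lesssim\Big(t|c_{-}|+\frac{1}{t(c_{+}-c_{-})}\Big)W_{t}(z-y).
\end{equation}
For $f\in L^{1}+L^{\infty}$ we have
\begin{equation}\label{eq:haar}
  \Big|\int_{\R}f\,\Psi^{0,+\infty}\Big|
  \lesssim\one_{B_{\eps}(d)}(t\eta)\;W_{t}*|\Delta_{t}f|(y).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:const}, the first two bounds in \eqref{eq:smooth} extend to
$c_{+}=+\infty$. The mean value theorem then gives
$|\Psi^{c_{-},+\infty}-\Psi^{0,+\infty}|\lesssim t|c_{-}|W_{t}(\cdot-y)$. The difference
$\Psi^{c_{-},c_{+}}-\Psi^{c_{-},+\infty}$ is $O(W_{t}(\cdot-y))$, and by
\eqref{eq:const} it vanishes unless $t(c_{+}-c_{-})\le d''+d+\eps$. This proves
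\eqref{eq:freeze}.

By \eqref{eq:vanish} we may assume $t\eta\in B_{\eps}(d)$ in \eqref{eq:haar}. Then
$\varphi(z):=t\,\Psi^{0,+\infty}(y+tz)$ lies in a fixed bounded subset of $S(\R)$, and
$\spt\widehat\varphi\subset B_{b}(t\eta)\subset(0,1/\gamma)$ by \eqref{eq:spec} and
\eqref{eq:geom-left}. In particular
$\widehat\varphi(\zeta)/\zeta=\int_{0}^{1}\widehat\varphi\,'(u\zeta)\dd u$ has uniformly
bounded derivatives of each order. The symbol of $\Delta_{1}$ is
$i(1-\cos\gamma\zeta)/(\gamma\zeta)$, which is $\zeta$ times a smooth function without
zeros on $[0,1/\gamma]$. Dividing $\widehat\varphi$ by this symbol, we find
$\varphi=\Delta_{1}\tilde\varphi$ with $\tilde\varphi$ in a fixed bounded subset of
$S(\R)$. After rescaling, $\Psi^{0,+\infty}=\Delta_{t}\psi$ with
$|\psi|\lesssim W_{t}(\cdot-y)$. Now \eqref{eq:haar} follows from
$\int f\,\Delta_{t}\psi=-\int\psi\,\Delta_{t}f$.
\end{proof}

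The second lemma is the core of the proof. Let $0<t_{0}\le s$ and $t_{n}=2^{-n}t_{0}$,
and let
\[
  B_{s}(x)\supset\Omega_{0}\supset\Omega_{1}\supset\cdots
\]
be Borel sets. To a sequence $(h_{n})_{n\ge0}$ of locally integrable functions we
assign the number
\[
  [h_{n}]:=\sup_{n\ge0}\ \sup_{y\in\Omega_{n}}\ \sup_{R}\ R^{-2}\fint_{B_{Rt_{n}}(y)}|h_{n}|.
\]
It depends on the whole sequence, $n$ being a dummy index. By \eqref{eq:W},
\begin{equation}\label{eq:sup}
  W_{t_{n}}*|h_{n}|\lesssim[h_{n}]\qquad\text{on }\Omega_{n}.
\end{equation}

\begin{lem}[Summation by parts]\label{lem:parts}
Let $e_{n}\ge0$ and $f_{n}$ be locally integrable for $n\ge0$, and let $f_{-1}=0$.
Then
\begin{align}
  \sum_{n\ge0}\int_{\Omega_{n}}W_{t_{n}}*e_{n}
  &\lesssim s\,\Big[\sum_{i=0}^{n}e_{i}\Big],\label{eq:linear}\\
  \sum_{n\ge0}\int_{\Omega_{n}}W_{t_{n}}*|\Delta_{t_{n}}f_{n}|^{2}
  &\lesssim s\,[f_{n}]\,\Big[\sum_{i=0}^{n}|f_{i}-f_{i-1}|\Big],\label{eq:quadratic}
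\end{align}
whenever the brackets on the right are finite.
\end{lem}

\begin{proof}
By monotone convergence we may assume that $\Omega_{n}=\emptyset$ for large $n$. Put
\[
  P_{n}f(z):=\fint_{B_{\gamma t_{n}}(z)}f,\qquad
  \Gamma_{n}f(z):=\tfrac12\big(f(z+\gamma t_{n+1})+f(z-\gamma t_{n+1})\big).
\]
The numbers $P_{n}f(z)$ and $\Delta_{t_{n}}f(z)$ are the half-sum and the
half-difference of $P_{n+1}f(z\pm\gamma t_{n+1})$. Hence
\begin{equation}\label{eq:parallelogram}
  \Gamma_{n}P_{n+1}f=P_{n}f,\qquad
  \Gamma_{n}|P_{n+1}f|^{2}=|P_{n}f|^{2}+|\Delta_{t_{n}}f|^{2}.
\end{equation}

Fix $R$ and consider the two decreasing sequences of sets
\[
  U_{n}=U_{n}^{R}:=\{z:\dist(z,\Omega_{n})<Rt_{n}\},\qquad V_{n}:=U_{n}^{2R}.
\]
If $z\in V_{n}$, then $B_{\gamma t_{n}}(z)\subset B_{4Rt_{n}}(y)$ for some
$y\in\Omega_{n}$. So every sequence $(h_{n})$ satisfies
\begin{equation}\label{eq:local}
  P_{n}|h_{n}|+P_{n+1}|h_{n}|\lesssim R^{3}[h_{n}]\qquad\text{on }V_{n}.
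\end{equation}
If $z\in U_{n+1}$, then both points $z\pm\gamma t_{n+1}$ lie in $U_{n}$, because
$\Omega_{n+1}\subset\Omega_{n}$ and $(R+\gamma)t_{n+1}\le Rt_{n}$. Therefore
\[
  w_{n}:=\Gamma_{n}\one_{U_{n}}-\one_{U_{n+1}}\ge0,\qquad
  \sum_{n}\int w_{n}=\sum_{n}\big(|U_{n}|-|U_{n+1}|\big)=|U_{0}|\le4Rs,
\]
and $w_{n}$ vanishes outside $V_{n}$. Since $\Gamma_{n}$ is symmetric, any continuous
functions $F_{n}\ge0$ with $F_{-1}=0$ obey
\begin{equation}\label{eq:parts}
  \sum_{n\ge0}\int_{U_{n}}(\Gamma_{n}F_{n}-F_{n-1})=\sum_{n\ge0}\int F_{n}w_{n}
  \le4Rs\,\sup_{n}\sup_{V_{n}}F_{n}.
\end{equation}

We use \eqref{eq:parts} twice. First take $F_{n}=P_{n+1}\sum_{i=0}^{n}e_{i}$. By
\eqref{eq:parallelogram} the integrand on the left is $P_{n}e_{n}$, so
\eqref{eq:local} gives
\begin{equation}\label{eq:linear-R}
  \sum_{n}\int_{U_{n}}P_{n}e_{n}\lesssim R^{4}s\,\Big[\sum_{i=0}^{n}e_{i}\Big].
\end{equation}
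Next take $F_{n}=|P_{n+1}f_{n}|^{2}$. By \eqref{eq:parallelogram},
\[
  |\Delta_{t_{n}}f_{n}|^{2}=(\Gamma_{n}F_{n}-F_{n-1})
  +\big(|P_{n}f_{n-1}|^{2}-|P_{n}f_{n}|^{2}\big).
\]
We have $U_{n}\subset V_{n}$, and $U_{n}\subset V_{n-1}$ for $n\ge1$. So on $U_{n}$ the
last parenthesis is $O\big(R^{3}[f_{n}]\,P_{n}|f_{n}-f_{n-1}|\big)$ by
\eqref{eq:local}. We sum the first parenthesis with \eqref{eq:parts} and
\eqref{eq:local}, and the second with \eqref{eq:linear-R}, to get
\begin{equation}\label{eq:quadratic-R}
  \sum_{n}\int_{U_{n}}|\Delta_{t_{n}}f_{n}|^{2}
  \lesssim R^{7}s\,[f_{n}]^{2}+R^{7}s\,[f_{n}]\,\Big[\sum_{i=0}^{n}|f_{i}-f_{i-1}|\Big].
\end{equation}
The first term on the right is at most the second, since $f_{-1}=0$.

Finally, for $h\ge0$, Fubini's theorem and \eqref{eq:W} give
\[
  \int_{\Omega_{n}}W_{t_{n}}*h\lesssim\sum_{R}R^{-9}\int_{U_{n}^{R}}h.
\]
Thus \eqref{eq:quadratic-R} implies \eqref{eq:quadratic}. Likewise
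\eqref{eq:linear-R} implies \eqref{eq:linear}, because $W_{t_{n}}\lesssim P_{n}W_{t_{n}}$
and so $W_{t_{n}}*e_{n}\lesssim W_{t_{n}}*P_{n}e_{n}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:size}}

Let $\kappa_{0}=\min(\kappa,\delta)$ and fix a tent $T=T(x,\xi,s)$. By \eqref{eq:sym},
replacing $\fa_{k}(z)$ by $e^{i\xi z}\fa_{k}(z)$ and $\fc_{k}$ by $\fc_{k}-\xi$
translates all embedded functions in $\eta$. We may therefore assume $\xi=0$.

Let $\sigma=\min(s,\nu(D))$. Each point of $T\cap D$ can be written uniquely as
$(y,\theta/t_{n},t_{n})$, where $\theta\in\Theta$ and $t_{n}=2^{-n}t_{0}$ with
$t_{0}\in[\sigma/2,\sigma)$ and $n\ge0$. In these coordinates
$\dd\eta\dd t=\dd\theta\dd t_{0}/t_{0}$, and $T^{(i)}$ corresponds to
$\theta\in\Theta^{(i)}$. Fix $\theta$ and $t_{0}$, and put
\[
  \bA_{n}(y):=\Al(y,\theta/t_{n},t_{n}),\qquad
  \Omega_{n}:=\{y:(y,\theta/t_{n},t_{n})\in(T\cap D)\setminus Z\}.
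\]
It suffices to prove, uniformly in $\theta$ and $t_{0}$, that
\begin{equation}\label{eq:goal}
  \sum_{n}\int_{\Omega_{n}}\bA_{n}\lesssim s\kappa_{0}\quad(\theta\in\Theta^{(i)}),
  \qquad
  \sum_{n}\int_{\Omega_{n}}\bA_{n}^{2}\lesssim s\kappa_{0}\delta\quad(\theta\in\Theta).
\end{equation}

Since $\Theta$ is an interval containing $\theta$, for every $c\in\R$ we have
\begin{equation}\label{eq:convex}
  \theta-t_{i}c\in\Theta\ \text{ and }\ n\ge i\quad\Longrightarrow\quad\theta-t_{n}c\in\Theta.
\end{equation}
So a tent that contains $(y,\theta/t_{n},t_{n})$ also contains
$(y,\theta/t_{n+1},t_{n+1})$, and the same is true of a strip. Whether these points
lie in $T\cap D$ depends on $y$ alone. Hence
$B_{s}(x)\supset\Omega_{0}\supset\Omega_{1}\supset\cdots$, as Lemma \ref{lem:parts}
requires. The hypotheses of the proposition give
\begin{equation}\label{eq:hyp}
  [G_{n}]\le\delta,\quad[h]\le\kappa,\qquad\text{where}\quad
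  G_{n}:=\sum_{k}|\fa_{k}|\one_{\Theta}(\theta-t_{n}\fc_{k}),\quad h:=\|\fa\|_{l^{\infty}},
\end{equation}
and $h$ is regarded as a constant sequence.

Let $\chi_{k,n}$ be the indicator function of the set of $z$ with
\begin{equation}\label{eq:active}
  \theta-t_{n}\fc_{k}(z)\in B_{\eps}(d),\qquad t_{n}\fc_{k+1}(z)-\theta>d'.
\end{equation}
These are the conditions of \eqref{eq:vanish}. Set $\chi_{k,-1}=0$ and
\[
  \rho_{k,n}:=\chi_{k,n}\Big(t_{n}|\fc_{k}|+\frac{1}{t_{n}(\fc_{k+1}-\fc_{k})}\Big),\qquad
  f_{n}:=\sum_{k}\fa_{k}\chi_{k,n},\qquad e_{n}:=\sum_{k}|\fa_{k}|\rho_{k,n},
\]
with $\rho_{k,n}=0$ wherever $\chi_{k,n}=0$. Lemma \ref{lem:packet} is uniform in
$\Psi$, so
\begin{equation}\label{eq:pointwise}
  \bA_{n}\lesssim\one_{B_{\eps}(d)}(\theta)\,W_{t_{n}}*|\Delta_{t_{n}}f_{n}|+W_{t_{n}}*e_{n}.
\end{equation}

Fix $z$ and $k$. The integers $n$ satisfying \eqref{eq:active} form an interval, on
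which $t_{n}|\fc_{k}|\lesssim1$ and $t_{n}(\fc_{k+1}-\fc_{k})>d'$. Summing two
geometric series, we obtain
\begin{equation}\label{eq:one-k}
  \sum_{n\ge0}\big(|\chi_{k,n}-\chi_{k,n-1}|+\rho_{k,n}\big)\lesssim1.
\end{equation}
If $\chi_{k,i}(z)=1$ for some $i\le n$, then $\theta-t_{n}\fc_{k}(z)\in\Theta$ by
\eqref{eq:geom-left} and \eqref{eq:convex}. Together with \eqref{eq:one-k} this gives
\begin{equation}\label{eq:variation}
  \sum_{i=0}^{n}\big(|f_{i}-f_{i-1}|+e_{i}\big)\lesssim G_{n}.
\end{equation}
Next, \eqref{eq:active} forces $\fc_{k}(z)<\theta/t_{n}<\fc_{k+1}(z)$. For given $z$
and $n$ this holds for at most one $k$, so $|f_{n}|+e_{n}\lesssim h$. Also
$|f_{n}|+e_{n}\lesssim G_{n}$ by \eqref{eq:variation}. In view of \eqref{eq:hyp},
\begin{equation}\label{eq:height}
  [f_{n}]+[e_{n}]\lesssim\kappa_{0}.
\end{equation}

\subsubsection{The first inequality of \eqref{eq:goal}}
Let $\theta\in\Theta^{(i)}\subset[-d',d-\eps]$. The first term in \eqref{eq:pointwise}
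vanishes. Moreover \eqref{eq:active} now forces $\fc_{k}(z)<0<\fc_{k+1}(z)$, so for
each $z$ at most one index $k$ contributes, the same for all $n$. By
\eqref{eq:one-k} and \eqref{eq:variation}, $\sum_{i=0}^{n}e_{i}\lesssim\min(h,G_{n})$.
The inequality follows from \eqref{eq:linear} and \eqref{eq:hyp}.

\subsubsection{The second inequality of \eqref{eq:goal}}
Square \eqref{eq:pointwise}. Use the Cauchy--Schwarz inequality on the first term,
and \eqref{eq:sup} with \eqref{eq:height} on the second. This gives
\[
  \bA_{n}^{2}\lesssim W_{t_{n}}*|\Delta_{t_{n}}f_{n}|^{2}+\kappa_{0}\,W_{t_{n}}*e_{n}
  \qquad\text{on }\Omega_{n}.
\]
By Lemma \ref{lem:parts}, \eqref{eq:variation}, \eqref{eq:height}, and \eqref{eq:hyp},
\[
  \sum_{n}\int_{\Omega_{n}}\bA_{n}^{2}\lesssim s\big([f_{n}]+\kappa_{0}\big)[G_{n}]
  \lesssim s\kappa_{0}\delta.
\]
This proves Proposition \ref{prop:size}, and with it Theorem \ref{thm:main}. \qed

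\end{document}
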